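\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Well-posedness of the stochastic transport equation\\ without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Flandoli, Gubinelli and Priola that
Brownian transport noise makes the linear transport equation well posed in
$L^\infty$. The proof needs only a bounded measurable drift with locally
integrable divergence, in any dimension and for any filtration. It therefore
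also removes their H\"older condition and their global condition on the
divergence. One energy inequality yields a Sobolev flow of homeomorphisms.
Testing the equation against functions of the inverse flow then reduces
uniqueness to a scalar linear ODE.
\end{abstract}

\section{Introduction}

Bounded solutions of the transport equation
\[
\partial_t u+b\cdot Du=0\quad\text{in }[0,T]\times\RR^d,\qquad u(0,\cdot)=u_0,
\]
are unique when $b$ has Sobolev or $BV$ regularity in space and its growth and
divergence are suitably controlled. This is the theory of R.J.~DiPerna and
P.L.~Lions \cite{DL} and of L.~Ambrosio \cite{A}. H\"older continuity of $b$
is not enough. F.~Flandoli, M.~Gubinelli and E.~Priola \cite{FGP} discovered
that the situation changes for the equation
\begin{equation}\label{SPDE}
du+b\cdot Du\,dt+\sum_{i=1}^d D_iu\circ dW^i_t=0,\qquad u(0,\cdot)=u_0,
\end{equation}
where $W$ is a Brownian motion in $\RR^d$. Their main theorem
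\cite[Section 5]{FGP} concerns a bounded field $b$, $\alpha$-H\"older in space
uniformly in time, such that $\dv b\in L^1_\loc([0,T]\times\RR^d)$ and
\begin{equation}\label{cases}
d=1,\qquad\text{or}\qquad\alpha>\tfrac12,\qquad\text{or}\qquad
\dv b\in L^q([0,T]\times\RR^d)\ \text{ for some }q>2 .
\end{equation}
It states that for every $u_0\in L^\infty(\RR^d)$ equation \eqref{SPDE} has
exactly one weak $L^\infty$-solution, namely $u(t,x)=u_0(\phi_t^{-1}(x))$,
where $\phi$ is the flow of
\begin{equation}\label{SDE}
Z_t=x+\int_0^t b(s,Z_s)\,ds+W_t .
\end{equation}
Their proof constructs a differentiable flow by Schauder theory, a change of
coordinates and Kunita's theory of flows. It then estimates the gradient of the
Jacobian by parabolic $L^q$ theory, and ends with a commutator estimate for each
case in \eqref{cases}.

The purpose of this paper is to prove the same conclusion with none of these
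tools. We assume only that $b$ is bounded and measurable and that
$\dv b\in L^1_\loc$ (Theorem~\ref{main}). Let us describe the argument. The
function $v(t,x)=u(t,x+W_t)$ solves, path by path, the transport equation with
field $\beta(t,x)=b(t,x+W_t)$. Let $X_t=\phi_t-W_t$ be the flow of $\beta$, let
$Y_t$ be its inverse and let $J$ be its Jacobian. The usual duality argument
tests the equation with $\theta(Y_t)\det DY_t$. This requires a derivative of
the Jacobian, and the same quantity appears in the commutators of \cite{FGP}.
We test with $\theta(Y_t)$ alone. A term containing $\dv\beta$ then fails to
cancel, but it does no harm: it says that $m=v(t,X_t(x))J(t,x)$ satisfies
\[
\partial_t m=\dv b(t,\phi_t(x))\,m .
\]
For almost every $x$ this is a linear ODE with an integrable coefficient, so
$m$ vanishes if it vanishes initially. Only two facts are needed to make this
rigorous.
\begin{itemize}
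\item[(i)] The flow and its inverse have \emph{first} derivatives in
$L^p_\loc$ for a large $p$. This follows from one integration by parts in the
equation for their moments.
\item[(ii)] The function $\dv b$ is integrable along almost every trajectory.
This follows from the theorems of Fubini and Girsanov.
\end{itemize}
Apart from It\^o's formula and basic facts on ODEs and Sobolev spaces, we use
only Girsanov's theorem and the Yamada--Watanabe theorem. The
$C^{1+\alpha'}$ regularity of the flow for H\"older drift, which is the main
tool of \cite{FGP}, is neither used nor reproved.

\medskip
Several ingredients come from earlier work. The energy estimate for moments of
derivatives, Lemma~\ref{energy}, is due to L.~Beck, F.~Flandoli, M.~Gubinelli
and M.~Maurelli \cite{BFGM}; we prove the simple case that we need. D.~Luo and
G.~Zhao \cite{LZ} combine that estimate with time reversal and compactness on
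Wiener space to construct flows for much rougher coefficients. For bounded
drift, strong well-posedness of \eqref{SDE} is A.Yu.~Veretennikov's theorem
\cite{V}, and the Sobolev flow was obtained by S.~Mohammed, T.~Nilssen and
F.~Proske \cite{MNP} using Malliavin calculus. We derive what we need of both
results from Lemma~\ref{energy} and the classical Alekseev--Gr\"obner formula.
A related comparison of a solution with a flow is used in \cite{Sh}. A pathwise
form of \eqref{SPDE} appears already in \cite[Appendix B]{FGP}. Changing
variables along the flow in a weak formulation is a familiar device in the
deterministic theory; see L.~Caravenna and G.~Crippa \cite{CC} for the
continuity equation. Our contribution is the observation that (i) and (ii)
suffice for uniqueness, together with the short route to them.

Other approaches to uniqueness do not contain the theorem of \cite{FGP}. The
duality argument of \cite{BFGM} requires, for the transport equation, a
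Ladyzhenskaya--Prodi--Serrin condition on $\dv b$. The renormalization argument
of \cite{AF} requires a weakly differentiable drift. The arguments by Wiener
chaos or stochastic exponentials \cite{M,FNO,NO} are short, but apply only to
solutions adapted to the Brownian filtration. Among these, the closest to our
hypotheses is that of W.~Neves and C.~Olivera \cite{NO}, who take
$b\in L^2\cap L^\infty$ and $\dv b\in L^1_\loc$ and impose a regularity
condition on averages of the solution. J.~Wei, G.~Lv and W.~Wang \cite{WLW}
extend the method of \cite{FGP} to Dini continuous drift. They record as open
the case of bounded measurable $b$ with $\dv b\in L^q$, which
Theorem~\ref{main} covers.

\paragraph{Plan.}
The flow is constructed in Sect.~\ref{sec:flow}, and fact (ii) is proved in
Sect.~\ref{sec:div}. Existence for \eqref{SPDE} is the subject of
Sect.~\ref{sec:exist} and uniqueness that of Sect.~\ref{sec:uniq}.
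Sect.~\ref{sec:ex} contains examples.

\paragraph{Notations.}
We fix $T>0$ and a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions, with an
$(\mathcal F_t)$-Brownian motion $W$. The filtration may be larger than that of
$W$. The symbol $D$ denotes derivatives in space and $B_R$ is the ball of radius
$R$ about the origin. The subscript ``loc'' for a space of functions of $(t,x)$
refers to the sets $(0,T)\times B_R$, and $\iint$ is the integral over
$[0,T]\times\RR^d$. We write $h_t(\theta)=\int h(t,x)\theta(x)\,dx$.
Throughout,
\[
p=2d+2,\qquad w(x)=e^{-|x|},\qquad \beta(t,x)=b(t,x+W_t).
\]
Note that $|Dw|\le w$. Constants $C$ depend only on $d$, $T$ and the bound $M$
below. Constants $C_x$ may also depend on the point $x$.

\section{Sobolev stochastic flow with bounded drift}\label{sec:flow}

\begin{hypothesis}\label{H1}
The field $b:[0,T]\times\RR^d\to\RR^d$ is Borel and $|b|\le M$.
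\end{hypothesis}

Suppose first that $b$ is \emph{smooth}, meaning that it has bounded
derivatives of all orders in $(t,x)$. For each path of $W$, the ODE
$\dot z=\beta(t,z)$ has a classical flow $X_{s,t}$, $s,t\in[0,T]$. Its spatial
derivatives are bounded by nonrandom constants, and
\begin{equation}\label{back}
\partial_sX_{s,t}(y)+DX_{s,t}(y)\,\beta(s,y)=0 .
\end{equation}
The flow of the SDE is $\phi_{s,t}(x)=X_{s,t}(x-W_s)+W_t$ for $s\le t$, and it
is independent of $\mathcal F_s$. Put $\phi_t=\phi_{0,t}$, $X_t=X_{0,t}$ and
$Y_t=X_{t,0}=X_t^{-1}$. Then $\phi_t^{-1}(x)=Y_t(x-W_t)$, and \eqref{back}
gives
\begin{equation}\label{Y}
\partial_tY+DY\,\beta=0 .
\end{equation}
The following estimate is the source of all the regularity that we use.

\begin{lemma}\label{energy}
Let $b$ be smooth with $|b|\le M$, and let $0\le s\le t\le T$. For both
$F=\phi_{s,t}$ and $F=\phi_{s,t}^{-1}$,
\[
\int\big(E|DF(x)|^p\big)^2\,w(x)\,dx\le C .
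\]
\end{lemma}

\begin{proof}
By a shift of time we may take $s=0$. Reading \eqref{SDE} backwards shows that
$\phi_t$ is the inverse, at time $t$, of the flow with drift $-b(t-r,\cdot)$
and Brownian motion $W_{t-r}-W_t$, $0\le r\le t$. So it is enough to treat
$F=\phi_t^{-1}$.

\smallskip\textbf{Step 1} (equation for the moments). Let $g$ be the gradient
of one component of $Y$. Differentiating \eqref{Y} gives
$\partial_tg_i+\beta\cdot Dg_i+\sum_jD_i\beta^j\,g_j=0$. By the product rule,
the vector $G=g^{\otimes p}$ of all products $g_{i_1}\cdots g_{i_p}$ satisfies
\[
\partial_tG=-\beta\cdot DG-\sum_{i,j}D_i\beta^j\,A_{ij}G,
\]
where the $A_{ij}$ are constant matrices depending only on $d$. Set
\[
Q(t,x)=E\,G(t,x-W_t),\qquad H(t,x)=E\,(\partial_tG)(t,x-W_t).
\]
These functions and all their spatial derivatives are bounded and continuous,
and $Q(0,\cdot)$ is a constant unit vector. Write
$G(t,\cdot)=G(0,\cdot)+\int_0^t\partial_rG(r,\cdot)\,dr$, evaluate at $x-W_t$
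and take expectations. Since $W_t-W_r$ is independent of $\mathcal F_r$, we
obtain
\[
Q(t)=Q(0)+\int_0^te^{(t-r)\Delta/2}H(r)\,dr,
\]
that is, $\partial_tQ=\frac12\Delta Q+H$. Now $\beta(t,x-W_t)=b(t,x)$ and
$D\beta(t,x-W_t)=Db(t,x)$ are not random. Hence
\begin{equation}\label{Q}
\partial_tQ=\tfrac12\Delta Q-b\cdot DQ-\sum_{i,j}D_ib^j\,A_{ij}Q .
\end{equation}

\textbf{Step 2} (energy inequality). Multiply \eqref{Q} by $2wQ$ and integrate
by parts in the first and last terms. No derivative of $b$ remains:
\begin{align*}
\frac{d}{dt}\int|Q|^2w
&=-\int|DQ|^2w-\sum_i\int(D_iw+2wb^i)\,Q\cdot D_iQ
+2\sum_{i,j}\int b^j\,D_i\big(w\,Q\cdot A_{ij}Q\big)\\
&\le-\int|DQ|^2w+C\int\big(|Q|\,|DQ|+|Q|^2\big)w\ \le\ C\int|Q|^2w .
\end{align*}
By Gronwall's lemma, $\int|Q(t)|^2w\le C$. The entries of $Q(t,x)$ include
$E\,g_i(t,x-W_t)^p$ for every $i$, and $p$ is even. Summing over $i$ and over
the components of $Y$ proves the lemma.
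\end{proof}

Now let $b$ satisfy only Hypothesis~\ref{H1}. Extend it by zero to all times
and mollify in $(t,x)$. This gives smooth fields $b^n$ with $|b^n|\le M$ and
$b^n\to b$ a.e. The corresponding objects are denoted by
$\beta^n,\phi^n,X^n,Y^n$.

Girsanov's theorem provides a solution of \eqref{SDE} on some stochastic basis
\cite[Section 5.3]{KS}. It also shows that every solution $Z$ satisfies
\begin{equation}\label{gir}
\big(Ef(Z)\big)^2\le e^{M^2T}\,E\big[f(x+W)^2\big]
\end{equation}
for all Borel functions $f\ge0$ on $C([0,T];\RR^d)$. Indeed, put
\[
\rho=\exp\Big(-\int_0^Tb(s,Z_s)\cdot dW_s-\frac12\int_0^T|b(s,Z_s)|^2ds\Big).
\]
Then $Z-x$ is a Brownian motion under $\rho\,dP$, and $E\rho^{-1}\le e^{M^2T}$.
So \eqref{gir} follows from $(Ef(Z))^2\le E[\rho^{-1}]\,E[\rho f(Z)^2]$.

\begin{lemma}\label{conv}
Under Hypothesis~\ref{H1}, for each $x$ equation \eqref{SDE} has a unique
continuous adapted solution $Z^x$, and $E|\phi^n_t(x)-Z^x_t|\to0$ for every $t$.
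\end{lemma}

\begin{proof}
Let $Z$ be any solution, on any stochastic basis. The path $z_s=Z_s-W_s$ is
Lipschitz, with $\dot z_s=b(s,Z_s)$. Differentiate $s\mapsto X^n_{s,t}(z_s)$
using \eqref{back}, and integrate over $[0,t]$. This gives the
Alekseev--Gr\"obner formula
\begin{equation}\label{AG}
Z_t-\phi^n_t(x)=\int_0^tD\phi^n_{s,t}(Z_s)\,(b-b^n)(s,Z_s)\,ds .
\end{equation}
Let $\mu(y)=E|D\phi^n_{s,t}(y)|^p$. The density of $x+W_s$ is at most
$C_xs^{-d/2}w$. By independence, \eqref{gir} and Lemma~\ref{energy},
\[
E|D\phi^n_{s,t}(Z_s)|^p=E\mu(Z_s)\le C\big(E\mu(x+W_s)^2\big)^{1/2}
\le C_x\,s^{-d/4}.
\]
Apply the Cauchy--Schwarz inequality in \eqref{AG}, and use \eqref{gir} for the
second factor. We get
\[
E|Z_t-\phi^n_t(x)|\le C_x\int_0^ts^{-d/(4p)}
\big(E|b-b^n|^4(s,x+W_s)\big)^{1/4}ds,
\]
which tends to zero by dominated convergence. Since $\phi^n_t(x)$ does not
depend on $Z$, pathwise uniqueness holds. By the Yamada--Watanabe theorem
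\cite[Section 5.3]{KS}, weak existence and pathwise uniqueness imply that a
solution exists on the given stochastic basis.
\end{proof}

\begin{theorem}\label{flow}
Under Hypothesis~\ref{H1} there is a random field $\phi_t(x)$, continuous in
$(t,x)$, such that $\phi_\cdot(x)=Z^x$ a.s.\ for each $x$. Almost surely,
$X_t=\phi_t-W_t$ has the following properties.
\begin{itemize}
\item[(a)] Each $X_t$ is a homeomorphism of $\RR^d$. The inverse $Y_t(y)$ is
continuous in $(t,y)$, and $|Y_t(y)-y|\le Mt$.
\item[(b)] $Y\in W^{1,p}_\loc([0,T]\times\RR^d)$, and \eqref{Y} holds a.e.
\item[(c)] There is a function $J\ge0$ in $L^2_\loc$ such that, for all Borel
$f\ge0$,
\[
\iint f(t,Y_t(y))\,dy\,dt=\iint f(t,x)\,J(t,x)\,dx\,dt .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1} (compactness). Let $S\subset\RR^d$ be a countable set
containing $\mathbb Q^d$. By Lemma~\ref{conv}, after passing to a subsequence we
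have, almost surely, $\phi^n_t(x)\to Z^x_t$ for all $x\in S$ and all rational
$t$. By Lemma~\ref{energy} and Fatou's lemma we also have, almost surely,
\[
\liminf_n\iint\big(|D\phi^n_t|^p+|D(\phi^n_t)^{-1}|^p\big)\,w\,dx\,dt<\infty .
\]
Fix $\omega$ with these two properties, and a subsequence, depending on
$\omega$, along which the integrals are bounded. The path $W$ is bounded, so
$DX^n$ and $DY^n$ are bounded in $L^p_\loc$. Moreover,
\[
|X^n_t(x)-x|\le Mt,\quad|Y^n_t(y)-y|\le Mt,\quad
|\partial_tX^n|\le M,\quad|\partial_tY^n|\le M|DY^n| .
\]
Thus $X^n$ and $Y^n$ are bounded in $W^{1,p}_\loc([0,T]\times\RR^d)$. Since
$p>d+1$, this space embeds compactly in the continuous functions on each
$[0,T]\times\overline{B_R}$. Along a further subsequence, $X^n\to X$ and
$Y^n\to Y$ locally uniformly and weakly in $W^{1,p}_\loc$. Since $p>2d$, we may
also assume that $\det DX^n$ converges weakly in $L^2_\loc$ to some $J\ge0$.

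\smallskip\textbf{Step 2} (properties of the limit). The identities
$X^n_t\circ Y^n_t=Y^n_t\circ X^n_t=\mathrm{id}$ pass to the limit, which gives
(a). Equation \eqref{Y} passes to the limit because $\beta^n\to\beta$ boundedly
and a.e., which gives (b). For continuous compactly supported $f$, the formula
in (c) is the limit of $\iint f(t,Y^n_t(y))=\iint f\det DX^n$. Two Radon
measures that agree on such $f$ are equal, so (c) follows.

Finally, $\phi_t(x)=X_t(x)+W_t$ is continuous and equals $Z^x_t$ for $x\in S$.
It is therefore the continuous extension of $(Z^x_t)_{x\in\mathbb Q^d}$. In
particular it is measurable in $\omega$ and, up to a null set, it depends
neither on the subsequences nor on $S$. Choosing $S=\mathbb Q^d\cup\{x\}$ shows
that $\phi_\cdot(x)=Z^x$ a.s.\ for any given $x$.
\end{proof}

\begin{remark}\label{same}
On the exceptional null set we put $X_t=Y_t=\mathrm{id}$. The field $Y$ is
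progressively measurable: it is continuous, and for compact $K$ the event
$\{Y_t(y)\in K\}=\{\inf_{x\in K}|X_t(x)-y|=0\}$ belongs to $\mathcal F_t$. By
Lemma~\ref{conv}, any two continuous flows of \eqref{SDE} are
indistinguishable. For H\"older drift, $\phi$ is thus the flow of \cite{FGP}.
\end{remark}

\section{The divergence along the flow}\label{sec:div}

\begin{hypothesis}\label{H2}
The distributional divergence $\dv b$ belongs to $L^1_\loc([0,T]\times\RR^d)$.
\end{hypothesis}

We fix a Borel representative of $\dv b$. Then
$\dv\beta(t,x)=(\dv b)(t,x+W_t)$ is in $L^1_\loc$ for every continuous path $W$.

\begin{lemma}\label{div}
Under Hypotheses~\ref{H1} and~\ref{H2}, almost surely
\begin{equation}\label{finite}
\int_0^T|\dv b(t,\phi_t(x))|\,dt<\infty\qquad\text{for a.e. }x\in\RR^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the set of continuous paths $\gamma$ with
$\int_0^T|\dv b(t,\gamma_t)|\,dt=\infty$. Since $\dv\beta\in L^1_\loc$, for
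every path $W$ we have $x+W\notin N$ for a.e.\ $x$. By Fubini's theorem,
$P(x+W\in N)=0$ for a.e.\ $x$. For these $x$, inequality \eqref{gir} with
$f=1_N$ gives $P(\phi_\cdot(x)\in N)=0$. Apply Fubini's theorem once more.
\end{proof}

\section{Stochastic transport equation. Existence of weak solutions}
\label{sec:exist}

From now on both hypotheses are in force and $u_0\in L^\infty(\RR^d)$. We use
the notion of solution of \cite{FGP}, and write
$\dv(b\theta)=b\cdot D\theta+\theta\dv b$.

\begin{definition}\label{def}
A function $u\in L^\infty(\Omega\times[0,T]\times\RR^d)$ is a weak
$L^\infty$-solution of \eqref{SPDE} if, for each $\theta\in C_c^\infty(\RR^d)$,
the class of $u_t(\theta)$ in $L^\infty(\Omega\times[0,T])$ contains a
continuous $(\mathcal F_t)$-semimartingale, and
\[
u_t(\theta)=u_0(\theta)+\int_0^tu_s\big(\dv(b\theta)\big)\,ds
+\sum_i\int_0^tu_s(D_i\theta)\circ dW^i_s .
\]
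\end{definition}

It is equivalent to require a continuous adapted version of $u_t(\theta)$ with
\begin{equation}\label{ito}
u_t(\theta)=u_0(\theta)+\int_0^tu_s\big(\dv(b\theta)+\tfrac12\Delta\theta\big)ds
+\sum_i\int_0^tu_s(D_i\theta)\,dW^i_s .
\end{equation}
Indeed, either equation, applied to $D_i\theta$, shows that the covariation of
$u(D_i\theta)$ with $W^i$ is $\int_0^tu_s(D_i^2\theta)\,ds$.

For a fixed path of $W$, we call $v\in L^\infty([0,T]\times\RR^d)$ a
\emph{pathwise solution} with datum $u_0$ if
\begin{equation}\label{path}
\iint v\,\big(\partial_t\eta+\beta\cdot D\eta+\eta\dv\beta\big)\,dx\,dt
+\int u_0\,\eta(0,\cdot)\,dx=0
\end{equation}
for all $\eta\in C_c^\infty([0,T)\times\RR^d)$. As usual, this amounts to
\begin{equation}\label{path2}
v_t(\theta)=u_0(\theta)+\int_0^tv_s\big(\dv(\beta\theta)\big)\,ds
\quad\text{for a.e. }t,
\end{equation}
for every $\theta\in C_c^\infty(\RR^d)$, and by density countably many $\theta$
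suffice.

Identity \eqref{path} extends to every \emph{admissible} $\eta$, by which we
mean a continuous function in $W^{1,1}((0,T)\times\RR^d)$ with compact support
in $[0,T)\times\RR^d$. To see this, extend $\eta$ evenly to $t<0$ and mollify.
The approximations converge uniformly and in $W^{1,1}$, while $v$ and $\beta$
are bounded and $\dv\beta$ is locally integrable.

\begin{lemma}\label{shift}
Let $u\in L^\infty(\Omega\times[0,T]\times\RR^d)$ and $v(t,x)=u(t,x+W_t)$. If
$u$ is a weak $L^\infty$-solution, then $v$ is almost surely a pathwise solution
with the same datum. The converse holds if $v$ is progressively measurable.
\end{lemma}

\begin{proof}
One computation gives both directions. Let $(h,e,a)$ stand for $(u,b,1)$ in the
direct statement and for $(v,\beta,0)$ in the converse. The assumption,
\eqref{ito} or \eqref{path2}, reads
\[
dh_t(\theta)=h_t\big(\dv(e\theta)+\tfrac{a^2}2\Delta\theta\big)\,dt
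+a\sum_ih_t(D_i\theta)\,dW^i_t .
\]
Put $L_i=aD_{x_i}+D_{z_i}$. If $\Theta(x,z)=\theta(x)\chi(z)$ with $\chi$
smooth, It\^o's product rule gives, for a.e.\ $(\omega,t)$,
\begin{equation}\label{prod}
\begin{split}
h_t\big(\Theta(\cdot,W_t)\big)=u_0\big(\Theta(\cdot,0)\big)
&+\int_0^th_s\Big(\big[\dv_x(e\Theta)+\tfrac12\textstyle\sum_iL_i^2\Theta\big]
(\cdot,W_s)\Big)ds\\
&+\sum_i\int_0^th_s\big(L_i\Theta(\cdot,W_s)\big)\,dW^i_s .
\end{split}
\end{equation}
The same formula holds for $\Theta(x,z)=\theta(x\pm z)$. Indeed, stop when $W$
leaves $B_R$. On $\RR^d\times B_R$ the function $\Theta$ is a $C^2$ limit of
finite sums of products whose $x$-supports lie in a fixed ball. Each term of
\eqref{prod} passes to the limit, the last one by It\^o's isometry. Then let
$R\to\infty$.

In the direct statement take $\Theta=\theta(x-z)$. Then $L_i\Theta=0$, and
\eqref{prod} is \eqref{path2}. In the converse take $\Theta=\theta(x+z)$. Then
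\eqref{prod} is \eqref{ito}, and its right-hand side is the required continuous
adapted version.
\end{proof}

\begin{theorem}\label{exist}
Under Hypotheses~\ref{H1} and~\ref{H2}, $u(t,x)=u_0(\phi_t^{-1}(x))$ is a weak
$L^\infty$-solution of \eqref{SPDE}.
\end{theorem}

\begin{proof}
Here $v(t,y)=u_0(Y_t(y))$. By Theorem~\ref{flow}(c), its class does not depend
on the bounded Borel representative of $u_0$. By Remark~\ref{same} and
Lemma~\ref{shift}, it suffices to check \eqref{path} for each $\omega$ at which
(a)--(c) hold.

First let $u_0\in C^1_b$. By (b) and the chain rule, $v$ is continuous, belongs
to $W^{1,1}_\loc$, and satisfies $\partial_tv+\beta\cdot Dv=0$. The constant $1$
is a pathwise solution with datum $1$, by the definition of $\dv\beta$. Testing
it with the admissible function $v\eta$ gives exactly \eqref{path} for $v$.

In general, choose $u_0^k\in C^1_b$ converging to $u_0$ boundedly and a.e. By
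(c), $u_0^k(Y)\to u_0(Y)$ boundedly and a.e., so \eqref{path} passes to the
limit.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uniq}

We can now prove the main result. Each of the cases \eqref{cases} satisfies its
hypotheses, so by Remark~\ref{same} it contains the main theorem of \cite{FGP}.

\begin{theorem}\label{main}
Let $d\ge1$, let $b$ be bounded and Borel, and let
$\dv b\in L^1_\loc([0,T]\times\RR^d)$. For every $u_0\in L^\infty(\RR^d)$,
equation \eqref{SPDE} has exactly one weak $L^\infty$-solution, and it is
\[
u(t,x)=u_0(\phi_t^{-1}(x)).
\]
Moreover, outside a null set of $\omega$ that does not depend on $u_0$, the
function $u_0(Y_t)$ is the only pathwise solution with datum $u_0$.
\end{theorem}

\begin{proof}
Fix $\omega$ for which \eqref{finite} and (a)--(c) of Theorem~\ref{flow} hold.
By Theorem~\ref{exist} and its proof, Lemma~\ref{shift} and linearity, it is
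enough to show that a pathwise solution $v$ with datum $0$ vanishes. We take a
bounded Borel representative of $v$.

\smallskip\textbf{Step 1} (change of variables). Let
$\zeta\in C_c^\infty([0,T)\times\RR^d)$ and $\eta(t,y)=\zeta(t,Y_t(y))$. By (a)
and (b), $\eta$ is admissible and
$\partial_t\eta+\beta\cdot D\eta=(\partial_t\zeta)(t,Y_t)$. So \eqref{path}
becomes
\[
\iint v(t,y)\,\big[(\partial_t\zeta)(t,Y_t(y))
+\zeta(t,Y_t(y))\dv\beta(t,y)\big]\,dy\,dt=0 .
\]
Define
\[
m(t,x)=v(t,X_t(x))\,J(t,x),\qquad
c(t,x)=\dv\beta(t,X_t(x))=\dv b(t,\phi_t(x)).
\]
By (a) and (c), both $m$ and $cm$ are locally integrable, because $v$ and
$v\dv\beta$ are. Again by (c), the last identity reads
\begin{equation}\label{ode}
\iint\big(m\,\partial_t\zeta+c\,m\,\zeta\big)\,dx\,dt=0 .
\end{equation}

\textbf{Step 2} (the scalar ODE). In \eqref{ode} take
$\zeta=\chi(t)\theta(x)$, with $\theta$ arbitrary and $\chi$ in a countable
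$C^1$-dense subset of $C_c^\infty([0,T))$. It follows that, for a.e.\ $x$,
\[
m(t,x)=\int_0^tc(s,x)\,m(s,x)\,ds\qquad\text{for a.e. }t .
\]
By \eqref{finite}, $c(\cdot,x)\in L^1(0,T)$ for a.e.\ $x$. Gronwall's lemma
gives $m=0$ a.e. Finally, $\iint|v|=\iint|m|=0$ by (c).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Positive examples}

Let $b(x)=\mathrm{sign}(x_1)(|x_1|\wedge1)^\alpha\,(1,0,\dots,0)$ with
$0<\alpha<1$. Without noise, the characteristics branch from the hyperplane
$x_1=0$ and bounded solutions are not unique; see \cite[Section 6]{FGP} for
$d=1$. When $d\ge2$ and $\alpha\le1/2$, none of the conditions \eqref{cases}
holds, but Theorem~\ref{main} applies. The theorem also applies to every
bounded divergence-free field, such as N.~Depauw's counterexample \cite{Dep} to
deterministic uniqueness, and to the sum of such a field and the preceding one.

\subsection{A negative example}

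As observed in \cite[Section 6]{FGP}, a random drift of the form $b_0(x-W_t)$
cancels the effect of the noise. In that case $\beta=b_0$, so any
non-uniqueness for $b_0$ persists. In our proof the obstruction appears at
\eqref{Q}: a random $b$ cannot be taken out of the expectation, and the moments
no longer satisfy a closed equation.

\end{document}
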